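\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}

\title[The Isoperimetric Problem for Magnitude]
  {The Isoperimetric Problem for Magnitude in $\ell_1$ Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least magnitude of a compact set of given volume in
\(\ell_1^n\), for every dimension and every volume. More generally,
every compact set \(K\) of volume \(a^n>0\) in an \(n\)-dimensional
CAT(0) cube complex with the \(\ell_1\)-metric satisfies
\(|K|\geq(1+a/2)^n\). Equality holds exactly for convex products of
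\(n\) trees of length \(a\), which in \(\ell_1^n\) are the cubes.
In \(\ell_1^n\) we prove a stability estimate whose exponent and
dependence on the volume are both optimal. Finally, we show that the
\(\ell_1\)-intrinsic-volume polynomial of the interior is a lower bound
for the magnitude of every compact set with interior if and only if
\(n\leq2\).
\end{abstract}

\maketitle

\section{Introduction}

Leinster's magnitude \cite{Leinster} assigns an effective number of
points to a compact positive definite metric space. A main aim of the
theory is to relate this number to classical geometric quantities.
The exact results known in this direction mostly require symmetry or
convexity. In \(\ell_1^n\), Leinster and Meckes expressed the magnitude
of a convex body through the volumes of its coordinate projections
\cite[Theorem~4.6]{LeinsterMeckes}. There are also formulas for certain
unions of boxes \cite{Emmerich,KalisnikLesnik}. Pendyala recently
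showed that the projection formula fails for a triangle in
\(\ell_1^3\), and that magnitude is not Hausdorff-continuous there
\cite{Pendyala}. For arbitrary compact sets, one should therefore look
for sharp inequalities, and their proofs cannot rest on Hausdorff
approximation.

The first such question is isoperimetric: how small can the magnitude
of a set of given volume be? Leinster's bound
\cite[Theorem~3.5.6]{Leinster} gives
\(|K|\geq2^{-n}\vol_n(K)\) in \(\ell_1^n\). Our main result is the
optimal inequality
\[
 |K|^{1/n}\geq1+\tfrac12\vol_n(K)^{1/n}
\]
for every nonempty compact set, together with its cases of equality at
positive volume. For convex bodies in \(\ell_1^n\), the inequality
follows from the projection formula and the Loomis--Whitney inequality.
We assume neither convexity nor nonempty interior. We also allow the
ambient space to be any \(n\)-dimensional CAT(0) cube complex. The
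result is thus a comparison theorem of Cartan--Hadamard type: no set in
a nonpositively curved cube complex has smaller magnitude than the flat
cube of the same volume.

Our second result is quantitative. The excess of magnitude over that
of the cube controls the square of the distance to the nearest cube,
with a coefficient of the correct order at every scale. Our third
result settles when the projection formula survives as a lower bound
without convexity. It does in the plane, and it fails in every higher
dimension. The methods use the \(\ell_1\) structure throughout and do
not settle the isoperimetric problem for the Euclidean metric.

Several ingredients are classical. We use Meckes's description of
magnitude as a minimal norm in a reproducing kernel Hilbert space
\cite{MeckesCapacity}. Lemma~\ref{lem:prism} is a vector-valued form of
the innovation representation of the Ornstein--Uhlenbeck process;
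Baran and Sikolya treat the associated estimation problem on special
planar domains \cite{BaranSikolya}. Lemma~\ref{lem:expansion} is a form
of Mulder's expansion procedure \cite{Mulder}. The choice of a largest
slice is modelled on Bonnesen's refinement of the Brunn--Minkowski
inequality and on Erd\H{o}s's proof of Tur\'an's theorem \cite{Erdos}.

\section{Preliminaries}

Every metric space below embeds isometrically in some \(\ell_1^N\) and
is therefore positive definite. Let \(\HH(X)\) be the real Hilbert
space of functions on \(X\) with reproducing kernel
\(k_x(y)=e^{-d(x,y)}\). Its elements are continuous, and restriction to
a subspace does not increase the norm. For compact \(K\subseteq X\),
the magnitude is
\begin{equation}\label{eq:magnitude}
 |K|=\inf\{\|h\|^2:h\in\HH(X),\ h=1\text{ on }K\}
\end{equation}
\cite[Theorem~4.1]{MeckesCapacity}. This number does not depend on
\(X\), and it is finite for compact subsets of \(\ell_1^N\). The
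minimizer is unique, lies in the closed span of \(\{k_x:x\in K\}\), and
is called the \emph{potential} of \(K\). We have \(|\varnothing|=0\).
Magnitude is monotone under inclusion and multiplicative under
\(\ell_1\)-products \cite{Leinster}.

Let \(Y\subseteq X\) and \(\ell>0\). To \emph{attach a prism} along
\(Y\) is to form \(X'=X\cup(Y\times[0,\ell])\), identifying \((y,0)\)
with \(y\), and to put
\[
 d\bigl(x,(y,s)\bigr)=d(x,y)+s,
 \qquad
 d\bigl((y,s),(y',s')\bigr)=d(y,y')+|s-s'|.
\]
For a function \(h\) on \(X'\), write \(h_s=h(\cdot,s)\).

\begin{lemma}\label{lem:prism}
The elements \(h\in\HH(X')\) correspond bijectively to the pairs
\(u\in\HH(X)\), \(g\in L_2([0,\ell];\HH(Y))\), by
\begin{equation}\label{eq:representation}
 h|_X=u,
 \qquad
 h_s=e^{-s}u|_Y+\int_0^se^{r-s}g_r\,dr.
\end{equation}
In particular, \(g_s=h_s+h_s'\) almost everywhere. Moreover,
\begin{equation}\label{eq:prism-norm}
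 \|h\|^2=\|u\|^2+\frac12\int_0^\ell\|g_s\|^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Give the space of pairs the norm on the right of
\eqref{eq:prism-norm}, and put
\[
 \Phi(x)=(k_x,0),
 \qquad
 \Phi(y,s)=\bigl(e^{-s}k_y,\ r\mapsto2e^{r-s}\mathbf1_{r<s}\,k_y|_Y\bigr).
\]
Since
\[
 e^{-s-s'}+2\int_0^{\min(s,s')}e^{2r-s-s'}\,dr=e^{-|s-s'|},
\]
we have \(\langle\Phi(p),\Phi(q)\rangle=e^{-d(p,q)}\) on \(X'\).
Formula \eqref{eq:representation} says that
\(h(p)=\langle(u,g),\Phi(p)\rangle\). If this function vanishes, then
\(u=0\) and \(g=0\). The vectors \(\Phi(p)\) therefore span a dense
subspace, so the correspondence is an isometry onto \(\HH(X')\).
\end{proof}

By a \emph{complex} we mean a locally finite CAT(0) cube complex in
which the edges have positive lengths, parallel edges having equal
length. Each cell is a box with its \(\ell_1\)-metric, and the complex
has the resulting path metric and the cell topology. Examples are
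metric trees, their \(\ell_1\)-products, and \(\ell_1^n\) itself.
On a complex of dimension at most \(n\), let \(\vol_n\) be the sum of
the Lebesgue measures on the \(n\)-cells; \(\vol_0\) is counting
measure. In this section and the next, a subset of a complex is
\emph{convex} if it contains every geodesic between two of its points.

We use the following standard facts \cite{Sageev,Chepoi}. Each
hyperplane \(e\) splits the vertices into two convex halfspaces. The
cells meeting \(e\) form its \emph{carrier}, a convex subcomplex of the
form \(H_e\times[0,\ell_e]\), where \(H_e\) is a complex of smaller
dimension. The last coordinate extends to the whole complex by the
values \(0\) and \(\ell_e\) on the two sides, and these coordinates
together give an isometric embedding in \(\ell_1\). A vertex outside a
convex subcomplex is separated from it by a hyperplane. Every compact
set lies in a finite convex subcomplex, which is itself a complex.

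We call the sets \(H_e\times\{s\}\), \(0\leq s\leq\ell_e\),
\emph{slices}. Subdividing along a slice makes it a convex subcomplex
and changes neither the metric nor the collection of slices.

\begin{lemma}\label{lem:expansion}
Let \(C\) be a nonempty convex subcomplex of a finite complex \(X\).
There are convex subcomplexes \(C=X_0\subset\cdots\subset X_m=X\) such
that \(X_j\) is obtained from \(X_{j-1}\) by attaching a prism
\(Y_j\times[0,\ell_j]\), which is the carrier of a hyperplane of
\(X_j\).
\end{lemma}

\begin{proof}
Suppose that \(C\neq X\). Choose a halfspace \(W\) which is minimal
among those disjoint from \(C\), and let \(e\) be its hyperplane. If a
vertex of \(W\) lay outside the carrier of \(e\), some halfspace would
contain that vertex and miss the carrier. Being connected, this
halfspace would be properly contained in \(W\). Hence \(W\) lies in the
carrier. Thus \(X\) is obtained by attaching the carrier to the convex
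subcomplex spanned by the complement of \(W\). That subcomplex contains
\(C\), and we repeat the argument inside it.
\end{proof}

In particular, Lemma~\ref{lem:prism} with \(h=1\) gives the known value
\(1+a/2\) for the magnitude of a finite metric tree of total length
\(a\).

\section{The isoperimetric inequality}

A \emph{balanced product} of dimension \(n\) and side \(a>0\) is a
convex subset of a complex which, after subdivision, is a subcomplex
isomorphic to \(T_1\times\cdots\times T_n\), where each \(T_i\) is a
finite tree of total length \(a\). In dimension zero it is a point. Its
volume is \(a^n\), its magnitude is \((1+a/2)^n\), and it has no proper
closed subset of full volume. The \(n\)-dimensional balanced products
in \(\ell_1^n\) are the cubes with sides parallel to the axes.

\begin{theorem}[Isoperimetric inequality for magnitude]\label{thm:main}
Let \(X\) be a complex of dimension \(n\geq1\), and let
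\(K\subseteq X\) be compact with \(\vol_n(K)=a^n\), \(a>0\). Then
\[
 |K|\geq\Bigl(1+\frac a2\Bigr)^n.
\]
Equality holds if and only if \(K\) is a balanced product. In
particular, the cubes with sides parallel to the axes are the only
compact subsets of \(\ell_1^n\) of least magnitude for their volume.
\end{theorem}

\begin{proof}
Put
\[
 F_n(V)=\bigl(1+\tfrac12V^{1/n}\bigr)^n\quad(V>0),
 \qquad F_n(0)=0,
\]
and let \(F_0(0)=0\), \(F_0(1)=1\). On \(V>0\), the function \(F_n\) is
strictly increasing and \(F_n(V)/V\) is strictly decreasing. We prove
the following by induction on \(n\). If \(X\) is a finite complex of
dimension at most \(n\) and \(h\in\HH(X)\), then
\begin{equation}\label{eq:level-set}
 \|h\|^2\geq F_n\bigl(\vol_n\{h=1\}\bigr).
\end{equation}
If equality holds and the volume is positive, then \(h\leq1\) and
\(\{h=1\}\) is a balanced product of dimension \(n\).

This suffices. Take for \(h\) the potential of \(K\) in a finite convex
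subcomplex containing \(K\). The inequality follows at once. In the
case of equality, \(K\) is a closed subset of full volume of the
balanced product \(\{h=1\}\), and so equals it.

For \(n=0\), the complex is a point and both assertions are clear. Let
\(n\geq1\), put \(E=\{h=1\}\), and suppose that \(\vol_n(E)=a^n>0\).
Since \(E\) is closed, the volume of its intersection with
\(H_e\times\{s\}\) is upper semicontinuous in \(s\). We may therefore
choose a slice \(C\) for which
\[
 \bar v=\vol_{n-1}(E\cap C)
\]
is largest among all slices of \(X\). Fubini's theorem gives
\(\bar v>0\). Subdivide along \(C\) and apply
Lemma~\ref{lem:expansion}. By Lemma~\ref{lem:prism},
\begin{equation}\label{eq:decomposition}
 \|h\|^2=\|h|_C\|^2+\frac12\sum_{j=1}^m\int_0^{\ell_j}\|g_{j,s}\|^2\,ds,
\end{equation}
where \(g_{j,s}=h_s+h_s'\in\HH(Y_j)\) on the \(j\)-th prism. Set
\[
 E_{j,s}=\{y\in Y_j:h(y,s)=1\},
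 \qquad
 v_j(s)=\vol_{n-1}(E_{j,s}).
\]
Each set \(Y_j\times\{s\}\) lies in a slice of \(X\), and each
\(n\)-cell of \(X\) is added by exactly one prism. Hence
\begin{equation}\label{eq:cavalieri}
 v_j(s)\leq\bar v,
 \qquad
 \sum_j\int_0^{\ell_j}v_j(s)\,ds=a^n.
\end{equation}

For fixed \(y\in Y_j\), the function \(s\mapsto h(y,s)\) is absolutely
continuous, so its derivative vanishes almost everywhere on the set
where it equals one. By Fubini's theorem, for almost every \(s\),
\begin{equation}\label{eq:derivative-vanishes}
 h_s=1\quad\text{and}\quad h_s'=0
 \qquad\text{almost everywhere on }E_{j,s}.
\end{equation}
Thus \(\vol_{n-1}\{g_{j,s}=1\}\geq v_j(s)\). The induction hypothesis
gives
\begin{equation}\label{eq:slice-bound}
 \|h|_C\|^2\geq F_{n-1}(\bar v),
 \qquad
 \|g_{j,s}\|^2\geq F_{n-1}(v_j(s))
 \geq\frac{v_j(s)}{\bar v}F_{n-1}(\bar v).
\end{equation}
Write \(\bar v=b^{n-1}\), taking \(b=a\) when \(n=1\). Equations
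\eqref{eq:decomposition}, \eqref{eq:cavalieri} and
\eqref{eq:slice-bound} yield
\begin{equation}\label{eq:box}
 \|h\|^2
 \geq\Bigl(1+\frac b2\Bigr)^{n-1}\Bigl(1+\frac{a^n}{2b^{n-1}}\Bigr)
 \geq\Bigl(1+\frac a2\Bigr)^n.
\end{equation}
The last step uses the strict convexity of \(\log(1+e^u/2)\) and is
strict unless \(b=a\). This proves \eqref{eq:level-set}.

Suppose now that equality holds. Then \(b=a\), and equality holds in
\eqref{eq:slice-bound} almost everywhere. By induction, \(h|_C\leq1\),
and \(P=E\cap C\) is a balanced product of dimension \(n-1\) and side
\(a\). For almost every \(s\), either \(g_{j,s}=0\), or else
\(v_j(s)=\bar v\), \(g_{j,s}\leq1\), and
\(S_{j,s}=\{g_{j,s}=1\}\) is a balanced product of volume \(\bar v\).
In the second case, \eqref{eq:derivative-vanishes} shows that
\(E_{j,s}\cap S_{j,s}\) has full volume in \(S_{j,s}\), so
\(S_{j,s}\subseteq E_{j,s}\).

The weights in \eqref{eq:representation} are positive and have total
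mass one. Proceeding through the prisms, we obtain \(h\leq1\). We also
see that \(y\in E_{j,s}\) if and only if \(y\in E_{j,0}\) and
\(g_{j,r}(y)=1\) for almost every \(r<s\). Suppose that the \(j\)-th
prism adds a point to \(E\), and let \(\sigma>0\) be the largest \(s\)
with \(E_{j,s}\neq\varnothing\). For almost every pair
\(r<s<\sigma\),
\[
 S_{j,s}\subseteq E_{j,s}\subseteq S_{j,r}.
\]
The outer sets are balanced products of equal volume, so they coincide.
Hence \(S_{j,s}\) is almost everywhere a fixed set \(S\), and
\(E_{j,s}=S\) for all \(0<s\leq\sigma\).

We finally show, by induction on \(j\), that \(E\cap X_j\) is convex
and, after subdivision, splits as \(P\times T\) for a tree \(T\).
For \(j=0\), the tree is a point. Assume the assertion for \(j-1\), and
let \(S\) and \(\sigma\) be as above. A convex subset of an
\(\ell_1\)-product is a product, so \(S=S_0\times S_1\) with
\(S_0\subseteq P\) and \(S_1\subseteq T\). If \(S_1\) had an edge, then
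\(S_0\) would have dimension \(n-2\). For \(t\) in the interior of that
edge, a single slice would contain both \(P\times\{t\}\) and
\(S_0\times\{t\}\times[0,\sigma]\), contradicting the maximality of
\(\bar v\). Thus \(S_1\) is a point \(t\), and \(S_0=P\) by volume.
The convex set \(E\cap Y_j\) contains \(P\times\{t\}\) and has
dimension at most \(n-1\), so it equals \(S\). It follows that
\(E\cap X_j\) is convex and is the product of \(P\) with the tree
obtained by attaching \([0,\sigma]\) to \(T\) at \(t\).
At the last step \(E=P\times T\), and \(T\) has length
\(a^n/\bar v=a\).
\end{proof}

The \emph{maximal energy} \(M(K)\) is the supremum of
\(\iint d(x,y)\,d\nu(x)\,d\nu(y)\) over signed measures of mass one on
\(K\). Pendyala proved that
\(M(K)=\lim_{t\downarrow0}(|tK|-1)/t\) for every compact space of
negative type \cite[Theorem~3.1]{Pendyala}. Applying
Theorem~\ref{thm:main} to \(tK\) gives the following.

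\begin{corollary}[Isoperimetric inequality for maximal energy]
Every nonempty compact subset \(K\) of an \(n\)-dimensional complex
satisfies
\[
 M(K)\geq\frac n2\vol_n(K)^{1/n},
\]
with equality for balanced products.
\end{corollary}

Two examples indicate the scope of Theorem~\ref{thm:main}. First,
magnitude is the supremum of \((\iint e^{-d}\,d\nu\,d\nu)^{-1}\) over
signed measures of mass one, and the theorem is false if only positive
measures are allowed. On the ball of radius \(t\) in \(\ell_1^6\),
positive measures give at most \(e^{2t}\). The theorem gives
\((1+720^{-1/6}t)^6\), which is larger for small \(t\).

Second, let \(G\) be a graph with clique number \(n\) and with \(c_i\)
cliques of size \(i\). The union of the cubes \([0,2x]^S\) over its
cliques \(S\) is a complex. By Lemma~\ref{lem:prism}, its magnitude is
\(\sum_ic_ix^i\). Letting \(x\downarrow0\) in the theorem recovers
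Zykov's inequality \(c_n\leq(c_1/n)^n\), whose case \(n=2\) is Mantel's
theorem.

\section{Stability}

For a compact \(K\subseteq\ell_1^n\) of volume \(a^n>0\), define its
\emph{asymmetry} by
\[
 \mathcal A(K)
 =\min_{z\in\mathbb R^n}
  \frac{\vol_n\bigl(K\mathbin{\triangle}(z+[0,a]^n)\bigr)}{a^n}.
\]
Figalli, Maggi, and Pratelli proved that the deficit in the anisotropic
isoperimetric inequality controls the square of the asymmetry
\cite{FigalliMaggiPratelli}. Magnitude has the same property at every
scale.

\begin{theorem}[Sharp stability]\label{thm:stability}
For each \(n\geq2\) there is \(c_n>0\) such that every compact
\(K\subseteq\ell_1^n\) of volume \(a^n>0\) satisfies
\[
 |K|-\Bigl(1+\frac a2\Bigr)^n\geq c_n\,a(1+a)^{n-2}\mathcal A(K)^2.
\]
Neither the exponent \(2\) nor the dependence on \(a\) can be improved.
\end{theorem}

\begin{proof}
Let \(\delta\) be the left side, put \(B=a(1+a)^{n-2}\), and let
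\(\eta>0\) satisfy \(\delta\leq\eta^2B\). We show that
\(\mathcal A(K)\leq C\eta\). Here and below, \(c\) and \(C\) are
positive constants depending only on \(n\). Since
\(\mathcal A(K)\leq2\), we may assume that \(\eta\) is smaller than any
fixed such constant.

Fix a coordinate \(x\). Let \(h\) be the potential of \(K\) in a box
containing \(K\), let \(h_x\) be its restriction to the slice at
\(x\), and let \(v(x)\) be the volume of the corresponding slice of
\(K\). Write \(F=F_{n-1}\) and
\[
 b^{n-1}=\max v,\quad
 y=\frac v{b^{n-1}},\quad
 \bar F=F(b^{n-1}),\quad
 \ell=\int y\,dx=\frac{a^n}{b^{n-1}},\quad
 \varphi(x)=\|h_x\|^2.
\]
Attaching the two sides of the box to the slice at any \(\alpha\), we
obtain
\begin{equation}\label{eq:rooted}
 |K|=\varphi(\alpha)
 +\frac12\int\|h_x+\operatorname{sgn}(x-\alpha)h_x'\|^2\,dx.
\end{equation}
By \eqref{eq:level-set} and \eqref{eq:derivative-vanishes},
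\begin{equation}\label{eq:both-signs}
 \varphi\geq F(v)\ \text{everywhere},
 \qquad
 \|h_x\pm h_x'\|^2\geq F(v(x))\ \text{almost everywhere}.
\end{equation}
Taking for \(\alpha\) a maximum point of \(v\) gives
\begin{equation}\label{eq:two-deficits}
 \delta\geq
 \Bigl[\bar F\Bigl(1+\frac\ell2\Bigr)-\Bigl(1+\frac a2\Bigr)^n\Bigr]
 +\frac12\int\bigl(F(v)-\bar Fy\bigr)\,dx,
\end{equation}
and both terms are nonnegative.

We first locate the largest slice volume. Put \(b=ae^u\), and expand
the bracket in the elementary symmetric functions of
\(b,\ldots,b,\ell\). Each homogeneous part is nonnegative by the
arithmetic--geometric mean inequality. The parts of degrees \(1\) and
\(n-1\) are at least \(ca(e^u-1-u)\) and \(ca^{n-1}(e^{-u}-1+u)\),
respectively. Hence \(\delta\geq cB\min(u^2,1)\), and so
\begin{equation}\label{eq:sizes}
 |b-a|+|\ell-a|\leq C\eta a,
 \qquad
 cB\leq\bar F-1\leq CB.
\end{equation}

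Next, wherever \(y>0\), the binomial theorem gives
\[
 F(v)-\bar Fy
 =\sum_{k=0}^{n-2}\binom{n-1}k\Bigl(\frac b2\Bigr)^k
   \bigl(y^{k/(n-1)}-y\bigr).
\]
Each last factor is at least \(y(1-y)/(n-1)\), and the term \(k=0\) is
\(1-y\). Therefore
\begin{equation}\label{eq:concavity-gap}
 F(v)-\bar Fy\geq\max\bigl\{1-y,\ c(1+a)^{n-2}y(1-y)\bigr\}
 \qquad(y>0).
\end{equation}
The set \(G=\{y\geq1-\eta\}\) is nonempty and compact. By
\eqref{eq:two-deficits} and \eqref{eq:concavity-gap},
\begin{equation}\label{eq:bad-slices}
 \int_{\mathbb R\setminus G}y\,dx
 \leq\frac1\eta\int y(1-y)\,dx\leq C\eta a.
\end{equation}

We must still show that \(G\) nearly fills an interval. Let
\(\alpha=\min G\) and \(\beta=\max G\), and put
\[
 D(x)=\varphi(x)+\|h_x'\|^2-F(v(x)).
\]
Since \(\varphi'=2\langle h_x,h_x'\rangle\), the two signs in
\eqref{eq:both-signs} give \(D\geq|\varphi'|\). On \(G\) we have
\[
 \varphi\geq F(v)\geq1+y(\bar F-1)\geq\bar F-C\eta B.
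\]
Add the identities \eqref{eq:rooted} for \(\alpha\) and \(\beta\), and
use \eqref{eq:both-signs} outside \([\alpha,\beta]\). This yields
\begin{equation}\label{eq:D}
 \int_\alpha^\beta D\,dx
 \leq2|K|-\varphi(\alpha)-\varphi(\beta)-\int F(v)\,dx
 \leq C\eta B,
\end{equation}
because \(\int F(v)\,dx\geq\bar F\ell\) and
\(|K|\leq\delta+\bar F(1+\ell/2)\). In particular,
\(\varphi\geq\bar F-C\eta B\) throughout \([\alpha,\beta]\).

Let \(\gamma\) be the length of \(\{x\in[\alpha,\beta]:y(x)<1/2\}\).
On this set, \(F(v)\leq\bar F-cB\) by \eqref{eq:sizes}, and hence
\(D\geq cB\). If \(a\geq1\), then \eqref{eq:D} gives
\(\gamma\leq C\eta\leq C\eta a\). If \(a<1\), then \(B\leq Ca\), and we
divide the set in two. Where \(y=0\), we have \(D\geq\varphi\geq1/2\),
so this part has length at most \(C\eta a\). The part where
\(0<y<1/2\) has length at most \(4\delta\), by
\eqref{eq:two-deficits} and \eqref{eq:concavity-gap}. Thus
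\(\gamma\leq C\eta a\) in both cases, and
\[
 \beta-\alpha
 \leq\frac\ell{1-\eta}+2\int_{\mathbb R\setminus G}y\,dx+\gamma
 \leq(1+C\eta)a.
\]
By \eqref{eq:sizes} and \eqref{eq:bad-slices}, some slab of width
\(a\) in the coordinate \(x\) contains all of \(K\) except a volume
\(C\eta a^n\). Intersecting such slabs for the \(n\) coordinates gives
\(\mathcal A(K)\leq C\eta\).

For optimality, take the box with sides
\(a(1+\tau),a/(1+\tau),a,\ldots,a\), where \(0<\tau<1\). Its asymmetry
is \(2\tau/(1+\tau)\), and its deficit is
\[
 \frac a2\Bigl(1+\frac a2\Bigr)^{n-2}\frac{\tau^2}{1+\tau}.\qedhere
\]
\end{proof}

\section{Intrinsic volumes as a lower bound}

For a nonempty bounded set \(U\subseteq\ell_1^n\) which is open or
closed, put
\[
 W(U)=\sum_{I\subseteq\{1,\ldots,n\}}2^{-\#I}\vol_{\#I}(\pi_IU),
\]
where \(\pi_I\) is the coordinate projection and the term
\(I=\varnothing\) is one. The theorem of Leinster and Meckes states
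that \(|K|=W(K)\) if \(K\) is a convex body in the ordinary sense. The
Loomis--Whitney inequality gives \(W(U)\geq F_n(\vol_n(U))\). One might
therefore expect Theorem~\ref{thm:main} for nonconvex bodies to come
from an inequality between magnitude and \(W\). This is so only in
dimensions one and two. The case \(n=1\) is contained in
Theorem~\ref{thm:main}.

\begin{theorem}[The planar projection inequality]\label{thm:planar}
If \(K\subseteq\ell_1^2\) is compact and has nonempty interior \(U\),
then \(|K|\geq W(U)\).
\end{theorem}

\begin{proof}
By exhausting \(U\), it suffices to prove \(|K|\geq W(K)\) when \(K\)
is a finite union of closed rectangles with nonempty interiors and
sides parallel to the axes. Choose \(x_0<\cdots<x_m\) such that
\(K\subseteq[x_0,x_m]\times\mathbb R\) and the vertical slice of \(K\)
is a fixed set \(S_j\) for \(x_{j-1}<x<x_j\). Put
\(A_j=S_1\cup\cdots\cup S_j\) and \(A_0=\varnothing\). We prove that
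\begin{equation}\label{eq:sweep}
 |K|\geq|A_m|+\frac12\sum_{j=1}^m(x_j-x_{j-1})|S_j|.
\end{equation}
Since \(A_m\) is the projection of \(K\) on the second axis, the case
\(n=1\) of Theorem~\ref{thm:main} shows that the right side is at least
\(W(K)\).

The space \(\HH=\HH(\mathbb R)\) is the Sobolev space with norm
\(\|u\|^2=\frac12\int(u^2+(u')^2)\). For compact
\(A\subseteq\mathbb R\) and \(u\in\HH\), consider the obstacle problem
\[
 N_A(u)=\min\{\|v\|^2:v\in\HH,\ v\geq\min(u,1)\text{ on }A\}.
\]
Its minimizer satisfies \(v\leq1\), by truncation. The variational
inequality gives \(v=\int k_y\,d\mu(y)\) for a finite positive measure
\(\mu\) supported in \(A\cap\{v=\min(u,1)\}\). From
\(\|w\|^2\geq2\langle w,v\rangle-\|v\|^2\) we obtain
\begin{equation}\label{eq:support}
 N_A(\tilde u)-N_A(u)
 \geq2\int\bigl(\min(\tilde u,1)-\min(u,1)\bigr)\,d\mu
 \qquad(\tilde u\in\HH).
\end{equation}
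Also \(N_A(u)\leq\|u\|^2\). Adding multiples of the potential of \(A\)
to \(v\) shows that \(\sqrt{N_A}\) is Lipschitz on \(\HH\).

We first estimate the effect of enlarging \(A\). If \(u=1\) on a
compact set \(S\), then
\begin{equation}\label{eq:jump}
 N_{A\cup S}(u)-N_A(u)\geq|A\cup S|-|A|.
\end{equation}
Indeed, let \(v\) be the minimizer for \(A\cup S\), and let \(p\) be the
potential of \(A\), so that \(p\leq1\). Then \(\min(v,p)\) is
admissible for \(N_A(u)\), and \(\max(v,p)=1\) on \(A\cup S\). Now use
\[
 \|\min(v,p)\|^2+\|\max(v,p)\|^2=\|v\|^2+\|p\|^2.
\]

Let \(h\) be the potential of \(K\) in the strip, and put
\(\varphi(x)=\|h_x\|^2\). We claim that, almost everywhere on
\((x_{j-1},x_j)\),
\begin{equation}\label{eq:calibration}
 \tfrac12\bigl(\varphi+\|h_x'\|^2-|S_j|\bigr)
 \geq\tfrac12\varphi'-\frac d{dx}N_{A_j}(h_x).
\end{equation}
Fix \(x\) at which the derivatives exist, and let \(v\) and \(\mu\)
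belong to \(N_{A_j}(h_x)\). Put
\[
 E=\{h_x<1\}\cup\{h_x=1,\ h_x'<0\},
 \qquad
 w=\int_Ek_y\,d\mu(y).
\]
Taking a right derivative in \eqref{eq:support} gives
\(\frac d{dx}N_{A_j}(h_x)\geq2\langle w,h_x'\rangle\). Hence the right
side of \eqref{eq:calibration} is at most
\(\langle h_x-2w,h_x'\rangle\).

Let \(\Pi\) be the orthogonal projection onto the functions vanishing
on \(S_j\). It fixes \(h_x'\) and \(h_x-v\), and
\(\|\Pi h_x\|^2=\varphi-|S_j|\). Moreover \(\Pi k_y\geq0\), because
\(\Pi k_y\) uniquely minimizes \(\|f\|^2-2f(y)\) on the range of
\(\Pi\), and taking absolute values does not increase this expression.
Since \(h_x=v\) at \(\mu\)-almost every point of \(E\),
\begin{align*}
 \langle\Pi(h_x-w),w\rangle
 &=\langle h_x-v,w\rangle+\langle\Pi(v-w),w\rangle\\
 &=\int_E\int_{\mathbb R\setminus E}(\Pi k_y)(z)\,d\mu(y)\,d\mu(z)
 \geq0.
\end{align*}
Therefore \(\|\Pi(h_x-2w)\|\leq\|\Pi h_x\|\), and
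\[
 \langle h_x-2w,h_x'\rangle
 \leq\|\Pi h_x\|\,\|h_x'\|
 \leq\tfrac12\bigl(\varphi-|S_j|+\|h_x'\|^2\bigr).
\]
This proves \eqref{eq:calibration}.

By Lemma~\ref{lem:prism},
\[
 |K|=\frac{\varphi(x_0)+\varphi(x_m)}2
 +\frac12\int_{x_0}^{x_m}\bigl(\varphi+\|h_x'\|^2\bigr)\,dx.
\]
Integrating \eqref{eq:calibration} and regrouping the endpoint terms,
we find
\begin{align*}
 |K|-\frac12\sum_j(x_j-x_{j-1})|S_j|
 \geq{}&\varphi(x_m)-N_{A_m}(h_{x_m})\\
 &+\sum_j\bigl(N_{A_j}-N_{A_{j-1}}\bigr)(h_{x_{j-1}}).
\end{align*}
The first difference on the right is nonnegative. Since
\(h_{x_{j-1}}=1\) on \(S_j\), the sum is at least \(|A_m|\) by
\eqref{eq:jump}. This is \eqref{eq:sweep}.
\end{proof}

\begin{theorem}[Failure in higher dimensions]\label{thm:failure}
For every \(n\geq3\) there is a finite union \(K\subseteq\ell_1^n\) of
closed \(n\)-dimensional boxes such that
\(|K|<W(\operatorname{int}K)\).
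\end{theorem}

\begin{proof}
Put \(\rho=4/5\) and \(\ell=-\log\rho\). In the square
\(Q=[0,\ell]^2\), let \(L\) be the union of the two sides which miss
the origin. It is isometric to an interval of length \(2\ell\), so
\(|L|=1+\ell\). Let \(p\) be its potential. The function
\[
 r=k_{(0,0)}-\rho k_{(\ell,0)}-\rho k_{(0,\ell)}+\rho^2k_{(\ell,\ell)}
\]
vanishes on \(L\) and is therefore orthogonal to \(p\). Consequently,
\[
 p(0)=2\rho-\rho^2=\frac{24}{25},
 \qquad
 \|r\|^2=r(0)=(1-\rho^2)^2=\frac{81}{625}.
\]
For any \(c\in\mathbb R\), adding a multiple of \(r\) to \(p\) gives
\(f\in\HH(Q)\) with \(f=1\) on \(L\), \(f(0)=c\), and
\[
 \|f\|^2=1+\ell+\frac{625}{81}\Bigl(c-\frac{24}{25}\Bigr)^2.
\]

Place three copies of \(Q\) in \(\ell_1^n\), along the pairs of
directions \((e_1,e_2)\), \((-e_2,e_3)\), and \((-e_3,-e_1)\). Let
\(K_0\) be the union of the three copies of \(L\). The distance between
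points of different squares is the sum of their distances to the
origin. The vectors \(k_x-k_x(0)k_0\) from different squares are thus
orthogonal to one another and to \(k_0\). Hence the function equal to
\(f\) on each square has squared norm \(c^2+3(\|f\|^2-c^2)\), and
\[
 |K_0|
 \leq\min_c\Bigl[3+3\ell+\frac{625}{27}\Bigl(c-\frac{24}{25}\Bigr)^2
      -2c^2\Bigr]
 =1+3\ell-\frac{10}{571}.
\]

It remains to thicken \(K_0\). Work in a large box, cut it along a
slice, and insert a slab of width \(\varepsilon\). Extend a function
\(h\) to be constant across the slab. By Lemma~\ref{lem:prism}, applied
outward from that slice, its squared norm grows by \(\varepsilon/2\)
times the squared norm on the slice, and so by a factor of at most
\(1+\varepsilon/2\). Do this at the levels \(-\ell,0,\ell\) of every
coordinate, and let \(K\) be the inverse image of \(K_0\) under the map
collapsing the slabs. Each of the six segments of \(K_0\) becomes an
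\(n\)-dimensional box. Each of the first three coordinate projections
of \(\operatorname{int}K\) has length at least \(2\ell\). For small
\(\varepsilon>0\), therefore,
\[
 |K|\leq\Bigl(1+\frac\varepsilon2\Bigr)^{3n}|K_0|
 <1+3\ell\leq W(\operatorname{int}K).\qedhere
\]
\end{proof}

\end{document}
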